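\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\numberwithin{equation}{section}

\newcommand{\drop}{\smallsetminus}
\newcommand{\tri}{\mathbin{\triangle}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\nul}{\mathrm{nul}}
\newcommand{\B}{\EuScript{B}}
\renewcommand{\L}{\EuScript{L}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\Q}{\EuScript{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\subhead}[2]{\par\medskip #1.\ \textsc{#2}\par\nobreak\medskip}

\begin{document}

\title[Rayleigh weights and delta--matroids]{A short proof that Rayleigh
weights are supported on convex delta--matroids}
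\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{matroid, delta--matroid, Rayleigh monotonicity,
negative correlation, Potts model.}
\subjclass{05B35;\ 05A20, 60C05, 82B20.}

\begin{abstract}
Wagner proved that a weight function satisfying the Rayleigh condition is
supported on a convex delta--matroid and is logarithmically submodular.
We obtain both the exchange axiom and convexity by evaluating one Rayleigh
inequality at one explicit point.  The proof uses no minors, duality,
polytopes, or induction on the ground set.  Logarithmic submodularity
follows by integration.  We also reprove Wagner's theorem that two--sums
preserve the Rayleigh condition for bases, independent sets, spanning sets,
and the Potts model, treating all four at once by the chain rule.
\end{abstract}

\maketitle

\section{Introduction.}

A nonnegative weight function $\omega$ on the subsets of a finite set is
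\emph{Rayleigh} if, under every external field, no two distinct elements are
positively correlated.  The main theorem of Wagner
\cite[Theorems 4.4 and 4.6]{Wa} is that the support of such an $\omega$ is a
convex delta--matroid, and that
$$\omega(S)\omega(T)\geq\omega(S\cap T)\omega(S\cup T)$$
for all $S$ and $T$.  The hard part is the exchange axiom.  Wagner shows that
the Rayleigh condition passes to minors, proves convexity by induction on
the ground set, and then proves the exchange axiom by a second induction with
an auxiliary lemma and six subcases.  Br\"and\'en and Huh
\cite[Section 2.4]{BH} extend the support theorem to $c$--Rayleigh
polynomials that are homogeneous or have a nonzero constant term.  Their
proof also goes in stages, through closure properties, interval convexity,
and an augmentation property.

Our proof has one step.  Given a set $A$ in the support and an element $e$ to
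be exchanged, take a nearest admissible set $C$ that disagrees with $A$ at
$e$.  There is then an external field that makes $C$ as heavy as we please,
leaves the weight of $A$ alone, and increases no other weight.  If two
elements both lay in $A\drop C$, or both in $C\drop A$, this field would
correlate them positively.

The closest earlier argument is Br\"and\'en's proof \cite[Theorem 3.2]{Br}
that a polynomial with the half--plane property is supported on a jump system.
From it we borrow the idea that a minimal choice isolates one monomial.
Br\"and\'en inverts some of the variables, differentiates, degenerates to a
binomial by Hurwitz's Theorem, and locates its zeros.  That proof does not
cover Wagner's theorem:\ Rayleigh polynomials need not have the half--plane
property, and inverting some variables can destroy the Rayleigh condition.
Making one side of an inequality unbounded is also an old device here;\ see
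\cite[Section 7]{COSW} and \cite[Lemma 4.5]{Wa}.  Another possible route is to
degenerate to the edges of a polytope, as Chin \cite[Theorem 4.1]{Ch} does for
stable polynomials, and then quote the description of delta--matroids by edge
directions.  This would leave the combinatorial work to the quoted theorem.
The point of the present note is that no degeneration, closure property, or
structure theorem is needed.

Section 2 fixes notation.  Section 3 proves the main theorem (Theorems 3.2
and 3.4) from the definitions, and shows that the same idea proves the
homogeneous theorem of Br\"and\'en and Huh in a paragraph.

Section 4 concerns Wagner's other principal result \cite[Theorem 5.8]{Wa},
that four classes of Rayleigh matroids are closed under two--sums.  The case
of bases is due to Choe and Wagner \cite{CW};\ for independent sets see also
Cocks \cite{Co} and Semple and Welsh \cite{SW}.  Wagner's proof expands the
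Rayleigh differences, which for the Potts model have thirty--two terms each.
We use one substitution formula instead.  We finish with the application to
uniform matroids.

\section{Negatively Correlated Random Variables.}

Write $\B(E)$ for the collection of subsets of a finite set $E$.  A
\emph{weight function} is a map $\omega:\B(E)\to[0,\infty)$ whose
\emph{support} $\Q:=\{S:\ \omega(S)>0\}$ is nonempty.  For
$\y=(y_e:\ e\in E)$ put $\y^S:=\prod_{e\in S}y_e$ and
$$Z(\y):=\sum_{S\subseteq E}\omega(S)\y^S.$$
Each \emph{external field} $\y>\zero$ defines a random set, equal to $S$ with
probability $\omega(S)\y^S/Z(\y)$.  Let $X_e$ indicate that this set contains
$e$.  We call $\omega$, or $Z$, \emph{Rayleigh} if $\Cov(X_f,X_g)\leq 0$ for
all $\y>\zero$ and all $f\neq g$.

Given $f\neq g$, let $W_{ij}$ be the sum of $\omega(S)\y^S$ over the sets with
$X_f=i$ and $X_g=j$.  With $\partial_f:=\partial/\partial y_f$ we have
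$$\Cov(X_f,X_g)=\frac{W_{11}W_{00}-W_{10}W_{01}}{Z^2}
=y_fy_g\,\partial_f\partial_g\log Z.$$
So the Rayleigh condition can be written either as
\begin{equation}\label{table}
W_{11}W_{00}\leq W_{10}W_{01}
\end{equation}
or as
\begin{equation}\label{mixed}
\partial_f\partial_g\log Z\leq 0.
\end{equation}

A nonempty $\Q\subseteq\B(E)$ is a \emph{delta--matroid} if for all $A,B\in\Q$
and $e\in A\tri B$ some $f\in A\tri B$ has $A\tri\{e,f\}\in\Q$.  Here $\tri$ is
symmetric difference, and $f=e$ is allowed.  We call $\Q$ \emph{convex} if
$A\subseteq T\subseteq B$ and $A,B\in\Q$ imply $T\in\Q$.

\section{Necessary Conditions.}

\subhead{3.1}{exchange and convexity.}

\begin{LMA}
Let $\omega$ be Rayleigh with support $\Q$, let $A,B\in\Q$, and let
$e\in A\tri B$.  Then there is a set $D$ with $e\in D\subseteq A\tri B$ and
$A\tri D\in\Q$ such that
$$|D\cap A|\leq 1\qquad\text{and}\qquad |D\drop A|\leq 1.$$
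\end{LMA}
\begin{proof}
Choose $D$ minimal subject to $e\in D\subseteq A\tri B$ and
$C:=A\tri D\in\Q$.  (The set $A\tri B$ is a candidate.)  For $t\geq 1$ put
$$z_i:=\begin{cases}
t & \text{if } i=e,\\
1 & \text{if } i\in D\drop\{e\},\\
1/t & \text{if } i\notin D,
\end{cases}
\qquad\text{and}\qquad w(S):=\omega(S)\,\z^{A\tri S}.$$
Taking $y_i=1/z_i$ on $A$ and $y_i=z_i$ off $A$ gives
$w(S)=\omega(S)\y^S/\y^A$, so \eqref{table} holds for the weights $w$.

Clearly $w(A)=\omega(A)$ and $w(C)=t\,\omega(C)$.  Every $S\in\Q$ other than
$C$ has $w(S)\leq\omega(S)$:\ if $A\tri S$ contains $e$, then by minimality it
also contains an element outside $D$.

Suppose that distinct $f,g\in D$ are both in $A$ or both outside $A$.  Then
one of $A$ and $C$ contains both elements, and the other contains neither.
In particular $C$ does not contribute to $W_{10}$ or $W_{01}$, and so
$$t\,\omega(A)\,\omega(C)\ \leq\ W_{11}W_{00}\ \leq\ W_{10}W_{01}\ \leq\
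\Big(\sum_{S\subseteq E}\omega(S)\Big)^2.$$
This is false for large $t$.
\end{proof}

\begin{THM}[Wagner]
The support of a Rayleigh weight function is a convex delta--matroid.
\end{THM}
\begin{proof}
The set $D$ in Lemma 3.1 contains $e$ and has at most two elements, which is
the exchange axiom.  For convexity let $A\subseteq T\subseteq B$ with
$A,B\in\Q$, and let $e\in T\drop A$.  Now $D\subseteq B\drop A$, so $D=\{e\}$
and $A\cup\{e\}\in\Q$.  Adding the elements of $T\drop A$ in this way one at a
time gives $T\in\Q$.
\end{proof}

The matroid consequences \cite[Corollaries 4.9 and 4.10]{Wa} can be read from
the lemma as well.

\begin{CORO}
Let $\Q$ be the support of a Rayleigh weight function.\\
\textup{(a)} If the members of $\Q$ have equal size then they are the bases
of a matroid.\\
\textup{(b)} If $\Q$ is closed under taking subsets then its members are the
independent sets of a matroid.
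\end{CORO}
\begin{proof}
For (a), apply Lemma 3.1 with $e\in A\drop B$.  Since $|A\tri D|=|A|$ we have
$D=\{e,f\}$ with $f\in B\drop A$, and this is basis exchange.

For (b), let $A,B\in\Q$ with $|A|<|B|$.  Among the $B'\in\Q$ with
$B'\subseteq A\cup B$ and $|B'|>|A|$, choose one maximizing $|A\cap B'|$.  If
there were an $e\in A\drop B'$, Lemma 3.1 for $(B',A,e)$ would add $e$ to $B'$
and remove at most one element, not in $A$.  This contradicts the choice of
$B'$.  So $A\subsetneq B'$, and any $f\in B'\drop A$ lies in $B$ and has
$A\cup\{f\}\in\Q$.
\end{proof}

\subhead{3.2}{logarithmic submodularity.}

Here we use the standard fact that a function with nonpositive mixed partial
derivatives is submodular;\ see Topkis \cite{To}.  For more on the relation
between the Rayleigh condition and lattice inequalities, see Borcea,
Br\"and\'en, and Liggett \cite[Proposition 2.2]{BBL}.

\begin{THM}[Wagner]
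If $\omega$ is Rayleigh then for all $S,T\subseteq E$,
$$\omega(S\cap T)\,\omega(S\cup T)\leq\omega(S)\,\omega(T).$$
\end{THM}
\begin{proof}
Let $t>1$, and let $Z_t(U)$ be the value of $Z$ when $y_i=t$ on $U$ and
$y_i=1/t$ off $U$.  Then
$$t^{-|U|}Z_t(U)=\sum_{R\subseteq E}\omega(R)\,t^{-|R\tri U|}
\longrightarrow\omega(U)\qquad\text{as }t\to\infty.$$
Let $G(u,v)$ be the value of $\log Z$ when $y_i$ is $t$ on $S\cap T$, $u$ on
$S\drop T$, $v$ on $T\drop S$, and $1/t$ elsewhere.  By \eqref{mixed} and the
chain rule, $\partial^2G/\partial u\,\partial v\leq 0$.  Integrating over the
square $[1/t,t]^2$ and exponentiating gives
$$Z_t(S\cap T)\,Z_t(S\cup T)\leq Z_t(S)\,Z_t(T).$$
Divide by $t^{|S\cap T|+|S\cup T|}=t^{|S|+|T|}$ and let $t\to\infty$.
\end{proof}

This completes the proof of the main theorem.

\subhead{3.3}{polynomials that are not multiaffine.}

Fix $c>0$.  Following \cite{BH}, a polynomial $P(\y)$ with nonnegative
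coefficients is \emph{$c$--Rayleigh} if each derivative $F=\partial^\delta P$,
for $\delta\in\mathbb{N}^E$, satisfies
\begin{equation}\label{cray}
F\cdot\partial_j\partial_kF\leq c\,\partial_jF\cdot\partial_kF
\end{equation}
for all $\y\geq\zero$ and all $j,k\in E$, equal or not.  The \emph{support} of
$P$ is the set of exponent vectors of its monomials.  Write $\e_i$ for the
unit vectors and $\wedge$ for the coordinatewise minimum.

\begin{PROP}[Br\"and\'en--Huh]
Let $P$ be homogeneous and $c$--Rayleigh, with support $J$.  If
$\alpha,\beta\in J$ and $\alpha_i<\beta_i$, then there is a $j$ with
$\alpha_j>\beta_j$ and $\alpha+\e_i-\e_j\in J$.
\end{PROP}
\begin{proof}
Choose $\delta$ maximal such that $\alpha\wedge\beta\leq\delta\leq\alpha$ and
$F:=\partial^\delta P$ involves $y_i$.  (The vector $\alpha\wedge\beta$ is a
candidate, since $\beta\in J$.)  Suppose that $\delta+\e_j+\e_k\leq\alpha$ for
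some $j,k$.  Then $\partial_j\partial_kF\neq 0$ because $\alpha\in J$, while
$\partial_jF$ and $\partial_kF$ do not involve $y_i$, by maximality.  So
\eqref{cray} fails when $y_i$ is large and the other variables equal $1$.
Hence the entries of $\alpha-\delta$ sum to at most one.  This sum is the
degree of the homogeneous polynomial $F$, which involves $y_i$.  Therefore $F$
is linear, $\delta=\alpha-\e_j$ for some $j$, and $\delta+\e_i\in J$.  Finally
$\delta\geq\alpha\wedge\beta$ gives $\beta_j<\alpha_j$.
\end{proof}

This exchange property is one of the equivalent definitions of an
\emph{M--convex} set \cite[Theorem 4.3]{Mu}, so Proposition 3.5 is
\cite[Theorem 2.23]{BH}.

\section{Sufficient Conditions.}

\subhead{4.1}{one polynomial for four models.}

For a matroid $\M$ on $E$ and $S\subseteq E$, let
$\cor(S):=\rank(E)-\rank(S)$ and $\nul(S):=|S|-\rank(S)$.  Fix $a,b\geq 0$,
and with $0^0=1$ define the corank--nullity polynomial
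$$Z_\M(\y):=\sum_{S\subseteq E}a^{\cor(S)}\,b^{\nul(S)}\,\y^S.$$
For $(a,b)=(0,0)$, $(1,0)$, and $(0,1)$ this enumerates the bases, independent
sets, and spanning sets of $\M$.  When it is Rayleigh, $\M$ is called
$\mathbf{B}$--, $\mathbf{I}$--, or $\mathbf{S}$--\emph{Rayleigh}, respectively.
For $(a,b)=(q,1)$ with $q>0$ it is a positive multiple of the Potts partition
function $\sum_Sq^{-\rank(S)}\y^S$.  When this is Rayleigh for all sufficiently
small $q>0$, the matroid is called \emph{Potts--Rayleigh}.

\subhead{4.2}{two--sums as substitutions.}

Let $\L$ and $\M$ be matroids with exactly one common element $g$, which is
not a loop or a coloop of either.  For $T\subseteq E(\M)\drop\{g\}$, let
$\sigma(T)$ be $1$ if $T$ spans $g$ in $\M$, and $0$ otherwise.  For
$v\in\{0,1\}$ put
$$M_v:=\sum_{T:\ \sigma(T)=v}a^{\cor(T\cup\{g\})}\,b^{\nul(T)}\,\y^T.$$
Define $\sigma(S)$ for $S\subseteq E(\L)\drop\{g\}$, and $L_0$ and $L_1$, in
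the same way using $\L$.  The \emph{two--sum} $\N=\L\oplus_g\M$ is the matroid
on $(E(\L)\cup E(\M))\drop\{g\}$ with
$$\rank_\N(S\cup T)=\rank_\L(S)+\rank_\M(T)-\sigma(S)\sigma(T).$$

Part (c) below is the familiar replacement of a two--terminal network by one
edge of effective weight $\rho$;\ see Sokal \cite{So}.  Such a substitution is
used in \cite{CW,Wa} for two elements of the same summand.  We apply it to
elements of different summands too.

\begin{LMA}
With this notation, for all $\y>\zero$:\\
\textup{(a)} $Z_\M=aM_0+M_1+y_g(M_0+bM_1)$, and likewise for $\L$;\\
\textup{(b)} $M_0>0$ and $M_1>0$;\\
\textup{(c)} $Z_\N=M_0\cdot Z_\L|_{y_g=\rho}$, where $\rho:=M_1/M_0$.
\end{LMA}
\begin{proof}
Part (a) follows from
$$\cor(T)=\cor(T\cup\{g\})+1-\sigma(T),\qquad
\nul(T\cup\{g\})=\nul(T)+\sigma(T).$$
For (b), $\M$ has a basis $B$ containing $g$ and a basis $B'$ avoiding $g$.
They contribute $\y^{B\drop\{g\}}$ to $M_0$ and $\y^{B'}$ to $M_1$.

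For (c), write $u=\sigma(S)$ and $v=\sigma(T)$.  Since $g$ is not a coloop of
either summand, $\rank(\N)=\rank(\L)+\rank(\M)-1$.  Hence
\begin{align*}
\nul_\N(S\cup T)&=\nul_\L(S)+\nul_\M(T)+uv,\\
\cor_\N(S\cup T)&=\cor_\L(S)+\cor_\M(T)-1+uv\\
&=\cor_\L(S\cup\{g\})+\cor_\M(T\cup\{g\})+(1-u)(1-v).
\end{align*}
Summing over $S$ and $T$ gives $Z_\N=(aL_0+L_1)M_0+(L_0+bL_1)M_1$.  Now compare
with (a).
\end{proof}

\begin{THM}
Let $a,b\geq 0$ with $ab<1$.  If $Z_\L$ and $Z_\M$ are Rayleigh, then so is
$Z_\N$.
\end{THM}
\begin{proof}
By Lemma 4.1,
$$\log Z_\N=\log M_0+\log Z_\L|_{y_g=\rho},$$
where $M_0$ and $\rho$ are positive and involve only the variables of
$E(\M)\drop\{g\}$.  This gives \eqref{mixed} for two elements of
$E(\L)\drop\{g\}$, and by symmetry for two elements of $E(\M)\drop\{g\}$.
For $e\in E(\L)\drop\{g\}$ and $f\in E(\M)\drop\{g\}$ it gives
$$\partial_e\partial_f\log Z_\N=
(\partial_e\partial_g\log Z_\L)|_{y_g=\rho}\cdot\partial_f\rho.$$
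The first factor is nonpositive.  The second is nonnegative because, by
Lemma 4.1(a),
\begin{align*}
0\ \geq\ \partial_f\partial_g\log Z_\M
&=\partial_f\,\frac{1+b\rho}{a+\rho+y_g(1+b\rho)}\\
&=-\frac{(1-ab)\,\partial_f\rho}{(a+\rho+y_g(1+b\rho))^2}.\qedhere
\end{align*}
\end{proof}

\begin{CORO}[Wagner]
Two--sums preserve each of the $\mathbf{B}$--, $\mathbf{I}$--,
$\mathbf{S}$--, and Potts--Rayleigh properties.  They also preserve the
Rayleigh condition for the Potts model at each fixed $0<q\leq 1$.
\end{CORO}
\begin{proof}
Apply Theorem 4.2 with $(a,b)=(0,0)$, $(1,0)$, $(0,1)$, and $(q,1)$ for
$0<q<1$.  At $q=1$ every matroid has partition function $\prod_e(1+y_e)$,
which is Rayleigh.
\end{proof}

\subhead{4.3}{uniform matroids.}

For a single uniform matroid the next result is an instance of the
exchangeable case, treated in \cite[Theorem 2.7]{Pe} and
\cite[Proposition 3.6]{Wa}.  We include the standard log--concavity argument
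for completeness.

\begin{CORO}[Wagner]
For $0<q\leq 1$, every matroid built from uniform matroids by two--sums has a
Rayleigh Potts model.
\end{CORO}
\begin{proof}
By Corollary 4.3 it is enough to treat a uniform matroid, of rank $r$ say.
A $k$--set has weight $c_k=q^{-\min\{r,k\}}$, and the ratios $c_{k+1}/c_k$ are
nonincreasing.  Fix $\y>\zero$ and $f\neq g$.  Summing over the presence or
absence of an element $i\notin\{f,g\}$ replaces $(c_k)$ by the sequence
$c'_k=c_k+y_ic_{k+1}$, which is one term shorter.  Since $c'_{k+1}/c'_k$ lies
between $c_{k+2}/c_{k+1}$ and $c_{k+1}/c_k$, the ratios remain nonincreasing.
After all such $i$ are summed out we have three terms $d_0,d_1,d_2$ with
$d_0d_2\leq d_1^2$.  As $W_{00}=d_0$, $W_{10}=d_1y_f$, $W_{01}=d_1y_g$, and
$W_{11}=d_2y_fy_g$, this is \eqref{table}.
\end{proof}

\end{document}
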